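# Background independence in the derivative expansion: compatibility at all orders and the fate of incompatible flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** In conformally reduced gravity with a slowly varying background, the modified split Ward identity is proved to be compatible with the flow equation, at any order of the derivative expansion, precisely when the anomalous dimension is zero or the cutoff profile is a power law. The incompatible equations at $O(\partial^2)$ are then solved. For rapidly decreasing profiles, and for the optimised one, the solutions defined for all values of the field are exactly the Gaussian ones. At every order, a gapped infrared limit is shown to have a quadratic potential. Finally, an interacting solution is exhibited at $O(\partial^6)$, so that incompatibility alone does not exclude interactions.

## 1 Introduction

Functional renormalization group (RG) flows for quantum gravity [1,2] use a background metric to say which modes lie below the cutoff scale $k$. The dependence on this metric is controlled by a modified split Ward identity (msWI) [3–6]. Without approximation the msWI is preserved by the flow [5,7]. In a truncation it need not be.

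For conformally reduced gravity, Dietz and Morris [6] derived both equations at $O(\partial^2)$ and combined them into a background independent flow. Labus, Morris and Slade [7] reached two further conclusions. The first is that the equations are compatible only when the anomalous dimension $\eta$ vanishes or the cutoff profile is a power law. The second is that incompatible equations have no solutions. Compatibility has since guided the construction of background scale independent flows in full gravity [8–10]. Earlier, Pawlowski, Scherer, Schmidt and Wetzel [11] had shown, in examples, that truncated flows around a closed loop of regulators fail to close.

The conclusions of ref. [7] concern $O(\partial^2)$, and only the sufficiency of the criterion is proved there. Necessity rests on the expectation that certain integrals cannot cancel. Non-existence rests on an expected infinite tower of constraints, and is checked in one example in the Local Potential Approximation.

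In sec. 3 we prove the criterion, in both directions, at every order of the derivative expansion. We start from the two-loop asymmetry identified in ref. [7], and isolate it by bringing the propagator close to a double pole.

In sec. 4 we find all global solutions of the incompatible $O(\partial^2)$ equations. Free theories always solve them, and we prove that nothing else does. No fixed point condition, asymptotic behaviour or expansion in couplings is assumed, and the solution need only exist on an arbitrarily small open set of scales and backgrounds.

In sec. 5 we turn to solutions at higher orders. The obstruction has a definite sign at each order, and this forces a gapped $k\to0$ limit to have a quadratic potential. However, a Galileon solves both equations at $O(\partial^6)$, so the result of sec. 4 does not extend unchanged.

## 2 Conformally reduced gravity at any order in derivatives

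We use the framework of refs. [6,7]. The background metric is $f(\chi)\delta_{\mu\nu}$, derivatives of $\chi$ are neglected, and $\phi=\chi+\varphi$ is the total classical field. We work where $\partial_\chi f\neq0$. With $t=\ln k$, the cutoff is

$$R=-k^{d_R}\,r\!\left(\frac{p^2}{k^{2-d_f}f}\right),\qquad d_R=\frac d2(2-d_f)-\eta ,$$

where $d_f$ and $\eta$ are constants. To absorb the wrong sign of the kinetic term and the volume factor, set $\Gamma=-\Gamma_k$ and

$$\rho=-f^{d/2}R=b\,r(p^2/s),\qquad b=k^{d_R}f^{d/2},\qquad s=k^{2-d_f}f. \tag{2.1}$$

At order $\partial^{2N}$, with $N\ge1$, $\Gamma$ is the general $O(d)$ invariant local functional of $\phi$ with at most $2N$ derivatives. Let $\Pi$ discard terms with more derivatives. Holding $\phi$ fixed, the flow equation and the msWI are

$$\partial_\lambda\Gamma=\mathcal B_\lambda(\Gamma)\equiv-\tfrac12\,\Pi\,\mathrm{Tr}\big[(\Gamma^{(2)}+\rho)^{-1}\partial_\lambda\rho\big],\qquad\lambda=t,\chi. \tag{2.2}$$

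For $N=1$,

$$\Gamma=\int\Big[v(\phi)+\tfrac12z(\phi)(\partial\phi)^2\Big],\qquad v=-f^{d/2}V,\qquad z=f^{d/2-1}K. \tag{2.3}$$

Then (2.2) gives the equations for $V$ and $K$ of refs. [6,7], up to the normalisation of the loop integral.

A prime denotes $\partial_\phi$, except on functions of the momentum alone, such as $r$. We write $w=v''$, $\int_q=\int d^dq/(2\pi)^d$, $x=p^2$, $y=q^2$ and $\tilde y=(p+q)^2$. The vertices at constant $\phi$ are $\Gamma_n$, and $G=1/(\Gamma_2+\rho)$. We only consider actions without a pole, meaning that $\Gamma_2+\rho\ge c(1+p^2)$ for some $c>0$, locally uniformly.

Profiles are non-increasing, tend to zero at infinity, and are not identically zero. We use two classes.

* A profile is *admissible* if it is smooth on $(0,\infty)$ and the momentum integrals below converge absolutely, term by term and locally uniformly. This includes $r=y^{-n}$ for large enough $n$.
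* A profile is *rapidly decreasing* if it is smooth on $[0,\infty)$ and all its derivatives, including $r$ itself, decay faster than any power. Such profiles are admissible. Examples are $e^{-y}$ and $y/(e^y-1)$.

Introduce $\partial_1=b\partial_b$ and $\partial_2=s\partial_s$. Then $\rho_i\equiv\partial_i\rho=b\,r_i(p^2/s)$, with $r_1=r$ and $r_2=-yr'$. From (2.1),

$$\partial_t=d_R\,\partial_1+(2-d_f)\,\partial_2,\qquad \partial_\chi=\partial_\chi\!\ln f\,\Big(\frac d2\,\partial_1+\partial_2\Big). \tag{2.4}$$

The determinant of this transformation is $-\eta\,\partial_\chi\!\ln f$. For $\eta\ne0$, therefore, (2.2) is equivalent to the pair $\partial_i\Gamma=\mathcal B_i(\Gamma)$. These are flows in the height and in the width of the cutoff.

## 3 Compatibility of the msWI with the flow equation

Write the msWI as $\mathcal W\equiv\partial_\chi\Gamma-\mathcal B_\chi=0$, and let $D$ denote the derivative with respect to $\Gamma$. The flow equation gives

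$$\partial_t\mathcal W=D\mathcal B_t\cdot\mathcal W+\mathcal K,\qquad \mathcal K=D\mathcal B_t\cdot\mathcal B_\chi-D\mathcal B_\chi\cdot\mathcal B_t . \tag{3.1}$$

The terms in which only $\rho$ is differentiated are symmetric in $t$ and $\chi$, and have cancelled. The equations are compatible, in the sense of ref. [7], if $\mathcal K=0$ for every $\Gamma$ in the truncation. Compatible or not, any simultaneous solution must have $\mathcal K=0$. We will establish the following.

**(A)** *For every $N\ge1$, every dimension $d$ and every admissible profile, the msWI is compatible with the flow if and only if $\eta=0$ or $r\propto y^{-n}$.*

### 3.1 Sufficiency, and the two-loop obstruction

$\mathcal K$ is bilinear and antisymmetric in $\partial_t\rho$ and $\partial_\chi\rho$. By (2.4),

$$\mathcal K=-\eta\,\partial_\chi\!\ln f\;\big(D\mathcal B_1\cdot\mathcal B_2-D\mathcal B_2\cdot\mathcal B_1\big). \tag{3.2}$$

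This vanishes if $\eta=0$. It also vanishes if $r\propto y^{-n}$, since then $\mathcal B_2=n\mathcal B_1$. In these cases $\rho$ depends on a single combination of $k$ and $\chi$, namely $s$ or $bs^n$. The reduction of refs. [6,7] to one background independent flow thus holds at every order.

For the converse we need only the potential. At constant $\phi$,

$$\partial_iv=-\tfrac12\int_q\rho_iG,\qquad \partial_i\Gamma_2(p)=\tfrac12\int_q\rho_iG^2\;\Pi_p\big[\Gamma_4(p,-p,q,-q)-2\Gamma_3(p,q)^2G(p+q)\big], \tag{3.3}$$

where $\Pi_p$ takes the Taylor polynomial of degree $2N$ in $p$. The vertex $\Gamma_4$ is a polynomial of degree at most $2N$, symmetric in $p$ and $q$. It is unaffected by $\Pi_p$ and cancels on antisymmetrising. The potential part of the bracket in (3.2) is therefore $-\Omega/2$, where

$$\Omega=\int_{p,q}\big[\rho_1(p)\rho_2(q)-\rho_2(p)\rho_1(q)\big]\,G(p)^2G(q)^2\;\Pi_p\big[\Gamma_3(p,q)^2G(p+q)\big]. \tag{3.4}$$

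Suppose now that $r$ is not a power law, and choose units with $b=s=1$. We will show that $\Omega\not\equiv0$ already for actions of the form (2.3), regarded as points of the order $\partial^{2N}$ truncation. For these,

$$\Gamma_2=w+zy,\qquad\Gamma_3=w'+z'\Sigma,\qquad\Sigma=\tfrac12(x+y+\tilde y). \tag{3.5}$$

The values of $w,z,w',z'$ at one $\phi$ can be chosen freely.

### 3.2 Choosing a double pole

Let $J=r_1r_2'-r_2r_1'$. Where $r>0$ we have $J=-r^2(yr'/r)'$. Since $r$ is not a power law, $J\not\equiv0$.

If $r''$ vanished throughout the open set $\{J\ne0\}$, then $J$ would be locally constant on that set. By continuity the set would be all of $(0,\infty)$, and $r$ would be affine, which is impossible. Hence there is an interval on which $J$, $r'$ and $r''$ are all non-zero.

For $y_0$ in this interval put $z=-r'(y_0)>0$ and $w_0=-zy_0-r(y_0)$. Then

$$E_0(y)=w_0+zy+r(y)$$

has a non-degenerate double zero at $y_0$.

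We can choose $y_0$ so that all other zeros of $E_0$ are simple and $E_0(0^+)\neq0$. Indeed, by Sard's theorem, for almost every $z$ all solutions of $r'(y)=-z$ have $r''\ne0$. The set $\{r''\neq0\}$ is a countable union of intervals. On each, the intercept $r(y)+zy$ is a function of $z$ whose derivative is $y$. Two such functions, or one of them and the constant $r(0^+)$, can thus agree only at isolated $z$. Any $z$ outside these exceptional sets will do. The zeros of $E_0$ are then isolated and lie in a compact set, so there are finitely many.

### 3.3 Necessity at every order

Assume that $\Omega\equiv0$. It is a quadratic form in $(w',z')$, so by polarisation it still vanishes when $\Gamma_3^2$ is replaced by $1\cdot(\Sigma-y_0)$. It is holomorphic in $w$ off the real axis and across large real $w$. Hence it vanishes at $w=w_0+i\delta$, where $G=1/(E_0+i\delta)$. We let $\delta\downarrow0$.

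$\Omega$ is a finite sum of products of one-dimensional integrals. Split each smoothly into a part near $y_0$ and a remainder. The remainders stay bounded. Near a simple zero this follows on taking $E_0$ as integration variable and integrating by parts.

Near $y_0$ put $y=y_0+\sqrt\delta\,u$. Then $\delta\,G\to g(u)=1/(i+cu^2)$ with $c=r''(y_0)/2$, and

$$|\partial_y^mG|\le C\,\delta^{-1-m/2}(1+|u|)^{-2-m}. \tag{3.6}$$

Write $\Sigma-y_0=\frac12[x+(y-y_0)+(\tilde y-y_0)]$. The most singular term in $\Pi_p[(\Sigma-y_0)G(\tilde y)]$ is the one in which all $2N$ powers of $p$ come from $\tilde y-y\simeq2p\cdot q$. After averaging over angles, it is a positive multiple of

$$x^Ny^N\big[(y-y_0)\,\partial_y^{2N}G+N\,\partial_y^{2N-1}G\big].$$

This is of order $\delta^{-N-1/2}$. All other terms are $O(\delta^{-N})$.

When both $x=y_0+\sqrt\delta\,u_1$ and $y$ are near $y_0$, the first bracket in (3.4) is $J(y_0)(y-x)$ to leading order. This region contributes at order $\delta^{-N-3}$. The other regions contribute $O(\delta^{-N-2})$. By (3.6) and dominated convergence,

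$$\delta^{N+3}\,\Omega\;\to\;C'J(y_0)\int du_1\,du\;(u-u_1)\,g(u_1)^2g(u)^2\big[u\,g^{(2N)}(u)+Ng^{(2N-1)}(u)\big],\qquad C'>0. \tag{3.7}$$

The term proportional to $u_1$ is odd and drops out. Rotating the contours by $\pm\pi/4$ crosses no pole, and replaces $g$ by $1/(1+u^2)$ at the cost of a non-zero factor.

For this $g$, the Fourier transforms of $g$ and $u^2g^2$ are $\pi e^{-|\omega|}$ and $\frac\pi2(1-|\omega|)e^{-|\omega|}$, and $ug^2=-\frac12\partial_ug$. Parseval's identity gives

$$\int du\;ug^2\big[ug^{(2N)}+Ng^{(2N-1)}\big]=(-1)^N\frac\pi2\int_0^\infty\! d\omega\;\omega^{2N}e^{-2\omega}(N+1-\omega)=\frac{(-1)^N\pi\,(2N)!}{2^{2N+3}} .$$

Since also $\int g^2\neq0$, the limit (3.7) is non-zero. This contradiction proves (A).

## 4 Solutions at order derivative-squared

An incompatible system can still have solutions. For constants $w$, $z$ and $j$, the Gaussian action

$$\Gamma=\int\Big[\tfrac12z(\partial\phi)^2+\tfrac12w\phi^2+j\phi+v_0(t,\chi)\Big],\qquad v_0=\text{const}-\tfrac12\int_q\ln\frac{w+zy+\rho}{w+zy+\rho_*}, \tag{4.1}$$

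solves (2.2) for any cutoff. Here $\rho_*$ is the cutoff at some reference point. We now show that there is nothing else.

**(B)** *Let $N=1$, $d\ge2$ and $\eta\neq0$. Let $r$ be rapidly decreasing, or the optimised profile $(1-y)\theta(1-y)$ [12]. Then every smooth, pole-free solution of the flow equations and msWIs, defined for all real $\phi$ and for $(t,\chi)$ in a connected open set, is of the form (4.1).*

### 4.1 Scaled equations

Measure momenta in units of $\sqrt s$, and define

$$U=(W,Z)=\Big(\frac wb,\frac{sz}b\Big),\qquad \tau=-\frac{s^{d/2}}b<0,\qquad G=\frac1{W+Zy+r(y)} .$$

$U$ takes values in the convex open set $\mathcal U$ on which $Z>0$ and $G>0$. On $\mathcal U$ we have the real analytic functions

$$\ell_i=\tfrac12\int_qr_iG>0,\qquad\alpha_i=\partial_W\ell_i=-\tfrac12\int_qr_iG^2<0,\qquad\beta_i=\partial_Z\ell_i=-\tfrac12\int_qr_iG^2y<0 .$$

Let $S_0(y)+xS_1(y)$ be the angular average of $\Pi_p[(W'+Z'\Sigma)^2G(\tilde y)]$. Then (3.3) becomes $\partial_iv=-s^{d/2}\ell_i$, together with

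$$\begin{aligned}\partial_iW+\delta_{i1}W&=\tau\ell_i''=\tau\Big(\alpha_iW''+\beta_iZ''+\int_qr_iG^2S_0\Big),\\ \partial_iZ+(\delta_{i1}-\delta_{i2})Z&=\tau\Big(\alpha_iZ''+\int_qr_iG^2S_1\Big).\end{aligned} \tag{4.2}$$

Equality of the mixed derivatives of $v$ requires

$$\tfrac d2\,\ell_1+\partial_2\ell_1=\partial_1\ell_2 . \tag{4.3}$$

By sec. 3.1 this is the condition $\Omega=0$. Here $\Omega$ is a quadratic form in $U'$, with coefficients analytic on $\mathcal U$.

For the optimised profile, $S_1$ contains $r''=\delta(y-1)$. We define the integrals by smoothing, as usual, so that $\theta(0)=\frac12$. The resulting term is proportional to $G(1)^4$. It is analytic on $\mathcal U$ and of relative order $1/W$ at large $W$, so the argument below covers this profile too.

If $U'\equiv0$, then (4.2) makes $w$ and $z$ constant and we obtain (4.1). We therefore assume that the open set $\mathcal O=\{U'\neq0\}$ of points $(\phi,b,s)$ is not empty, and derive a contradiction.

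### 4.2 Analyticity in the field

We first show that $U$ is real analytic in $\phi$, using the parameter trick of refs. [13,14].

At fixed $s$, the $i=1$ equations are parabolic in $\ln b$. Their principal part is triangular, with both diagonal entries equal to $\tau\alpha_1>0$. Take a box $|\phi-\phi_0|\le1$, $0\le T\equiv\ln(b/b_0)\le T_0$, and a bump function $\psi$ supported in $|\phi-\phi_0|<1$ with $\psi(\phi_0)=1$. Put

$$U_\lambda(T,\phi)=U\big(T,\phi+\lambda T\psi(\phi)\big).$$

For small $\lambda$, $U_\lambda$ has the same initial and boundary data as $U$. It solves a quasilinear system that depends analytically on $(\lambda,U_\lambda,U_\lambda')$.

For small $T_0$, the linearised system with zero data is an isomorphism between the usual parabolic Hölder spaces. To see this, apply the scalar Schauder theorem for the Dirichlet problem [15, Thm. IV.5.2] to the two rows of the principal part in turn. The lower order terms are a small perturbation on a short time interval.

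The analytic implicit function theorem now makes $U_\lambda$ analytic in $\lambda$. Evaluating at $(T_0,\phi_0)$ proves the claim. In particular, an analytic relation among $\phi$, $U$ and its $\phi$-derivatives that holds on an interval of $\phi$ holds for all $\phi$.

### 4.3 Interacting solutions are confined to a curve

We show next that the map $(\phi,b,s)\mapsto U$ has rank one on $\mathcal O$. This step is purely local.

Suppose that the rank is two somewhere in $\mathcal O$. The image then contains an open subset of $\mathcal U$, so we may avoid the zeros of any analytic function that is not identically zero. We will verify in (4.7) that the coefficient of $Z'^2$ in $\Omega$ and the discriminant of $\Omega$ are such functions. Hence, locally,

$$W'\ne0,\qquad Z'=H(U)\,W',$$

where $H$ is a simple root of a quadratic with analytic coefficients.

Let $\mathcal T=(1/W')\partial_\phi$, which acts on functions of $U$ as $\partial_W+H\partial_Z$. Put

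$$P=\tau W'^2,\qquad n_i=\partial_iZ-H\,\partial_iW,\qquad S_j=W'^2\hat S_j .$$

Differentiating $Z'=HW'$ with $\partial_i$ gives $\mathcal Tn_i=H_Zn_i$. Using $\tau W''=\frac12\mathcal TP$ in (4.2) gives

$$n_i=m_i-\tfrac12\beta_iH^2\,\mathcal TP+L_iP, \tag{4.4}$$

where

$$m_1=HW-Z,\qquad m_2=Z,\qquad L_i=(\alpha_i-H\beta_i)\,\mathcal TH+\int_qr_iG^2(\hat S_1-H\hat S_0).$$

With $\mu=\beta_2/\beta_1$ and $L=L_2-\mu L_1$, eliminating $\mathcal TP$ yields

$$P=\big[n_2-\mu n_1-(m_2-\mu m_1)\big]/L. \tag{4.5}$$

Substituting this into the $i=1$ equation gives $F_0+F_1n_1+F_2n_2=0$, where the $F_j$ are functions of $U$. Apply $\mathcal T$ twice more. It follows that the determinant $\Delta(U)$ of the matrix with rows

$$\big(\mathcal T^jF_0,\;(\mathcal T+H_Z)^jF_1,\;(\mathcal T+H_Z)^jF_2\big),\qquad j=0,1,2,$$

vanishes on an open set.

The product of $L$ over the two roots $H$ is a quotient of analytic functions on $\mathcal U$, and so is the product of $\Delta$. Since $\mathcal U$ is connected, it suffices to find one point at which $L$ and $\Delta$ are non-zero for both roots. This justifies (4.5) and gives the contradiction.

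**The large $W$ limit.** Take $W\to\infty$ at fixed $\zeta=Z/W>0$. After removing overall powers of $W$, all quantities are analytic in $1/W$. Their leading terms are found by replacing $G$ with $g/W$, where now $g=1/(1+\zeta y)$. In this limit $H=\zeta+\xi(\zeta)$ and $W\mathcal T=W\partial_W+\xi\partial_\zeta$.

Write $1+H\Sigma=(1+\zeta\tilde y)+(\xi\Sigma-\zeta\,p\cdot q)$ and expand to second order in $p$. This gives

$$\begin{aligned}W\hat S_0&=1+(\zeta+2\xi)y+\xi^2y^2g,\\ W\hat S_1&=\zeta+2\xi+\Big[2\xi^2+\tfrac1d(\xi-\zeta)^2\Big]yg-\zeta\xi\Big[\xi+\tfrac4d(\xi-\zeta)\Big]y^2g^2+\tfrac4d\zeta^2\xi^2y^3g^3 .\end{aligned} \tag{4.6}$$

Define $M_{ij}=\int_qr_iy^j$ and $M_j=M_{1j}>0$. Integration by parts gives $M_{2j}=(\frac d2+j)M_j$. Hence the first bracket of (3.4) integrates $x^iy^j$ to $(j-i)M_iM_j$. The terms of $\hat S_0+x\hat S_1$ that are symmetric in $x$ and $y$ drop out exactly. For small $\zeta$ we are left with

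$$\Omega\;\propto\;\big[2M_0M_2+O(\zeta)\big]\,\xi^2+O(\zeta^2)\,\xi-\Big[\tfrac1dM_1M_2+O(\zeta)\Big]\zeta^3 . \tag{4.7}$$

The leading coefficient and the discriminant are non-zero, as required.

Put $\zeta=\vartheta^2$. From now on $O(\vartheta^n)$ means $\vartheta^n$ times a smooth function of $\vartheta$. The two roots are the two signs of $\vartheta$ in

$$\xi=\Big(\frac{M_1}{2dM_0}\Big)^{1/2}\vartheta^3+O(\vartheta^4).$$

From (4.6), and since $W\mathcal TH=\xi(1+\xi_\zeta)$,

$$W^3L_i=\tfrac12M_{i0}\,\xi(1-\xi_\zeta)-\Big(1-\frac1d\Big)M_{i1}\zeta^2+O(\vartheta^5),\qquad W^2\beta_i=-\tfrac12M_{i1}+O(\zeta).$$

Thus $\mu=\frac d2+1+O(\zeta)$, and $W^3L=-\frac12M_0\xi+O(\vartheta^4)$, which is non-zero for small $\vartheta\ne0$.

It remains to treat $\Delta$. In the limit, $n=W\xi$ solves $\mathcal Tn=H_Zn$. Therefore $n^2\Delta$ is the Wronskian, with respect to $\mathcal T$, of $F_0$, $nF_1$ and $nF_2$. Each of these is $W$ times an analytic function of $\zeta$. If $\Delta$ vanished for all small $\zeta$, these three functions would obey a linear relation with constant coefficients $(c_0,c_1,c_2)\neq0$.

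Such a relation says that both equations (4.4) hold with $n_i=c_iW\xi$, with $m_i$ replaced by $c_0m_i$, and with $P=W^4\hat P(\zeta)$ given by (4.5). Since $m_1=W\xi$ and $m_2=W\zeta$, this means

$$\hat P=\frac{(c_2-\mu c_1)\xi-c_0(\zeta-\mu\xi)}{-\frac12M_0\xi+O(\vartheta^4)}, \tag{4.8}$$

$$c_i\xi=c_0\frac{m_i}W+\Big[\tfrac12M_{i0}\,\xi(1-\xi_\zeta)+\tfrac1dM_{i1}\zeta^2+O(\vartheta^5)\Big]\hat P+O(\vartheta^5)\,\vartheta\partial_\vartheta\hat P .$$

Subtract $d/2$ times the $i=1$ equation from the $i=2$ equation. The $M_{i0}$ terms cancel, leaving

$$\Big(c_2-\frac d2c_1\Big)\xi=c_0\Big(\zeta-\frac d2\xi\Big)+\Big[\tfrac1dM_1\zeta^2+O(\vartheta^5)\Big]\hat P+O(\vartheta^5)\,\vartheta\partial_\vartheta\hat P .$$

By (4.8), $\vartheta\hat P$ is smooth. We can now compare orders.

* Order $\vartheta^2$ gives $c_0=0$. Then $\hat P$ itself is smooth.
* Order $\vartheta^3$ gives $c_2=\frac d2c_1$.
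* Order $\vartheta^4$ gives $\hat P(0)=0$, that is $c_2=(\frac d2+1)c_1$.

All three constants vanish. So $\Delta\not\equiv0$ for either root, and the rank is one on $\mathcal O$.

### 4.4 No global solution lies on a curve

Suppose first that $W'\equiv0$ on $\mathcal O$. Since the rank is one, $W$ is locally constant there, and (4.2) gives $\ell_2''=0$. By sec. 4.2, $\ell_2$ is affine in $\phi$ on the whole line. Being positive, it is constant. But $\ell_2'=\beta_2Z'\neq0$ on $\mathcal O$, a contradiction.

We may thus work in a box where $W'\neq0$ and $Z$ is a function of $W$. Let a dot denote $d/dW$ along this curve. Then (4.4) holds with $H=\dot Z$ and $n_i=0$. After shrinking the box, either $P$ is a function of $W$ alone, or $(W,P)$ fills an open set.

**$P$ is a function of $W$.** Integrating $\tau W'^2=P(W)$ shows that $U$ is a function of

$$\Phi=|\tau|^{-1/2}\big(\phi-\phi_0(b,s)\big).$$

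By (4.2), the $\partial_i\Phi$ are functions of $\Phi$ alone. Let $\partial_0=\partial_2+\frac d2\partial_1$, so that $\partial_0\tau=0$, while $\partial_1\tau=-\tau$. Differentiating the formula for $\Phi$, we find

$$\partial_0\Phi=k_0,\qquad\partial_1\Phi=\tfrac12\Phi+k_1 .$$

Here $k_0$ and $k_1$ are independent of $\phi$ and are functions of $\Phi$, so they are constants. Since $\partial_0$ and $\partial_1$ commute, $k_0=0$.

Hence $\partial_0U=0$ and $\partial_1U=\frac12(\phi-\phi_*)U'$ for some $\phi_*(b,s)$. Equation (4.3) becomes

$$d\,\ell_1=(\phi-\phi_*)\big(\ell_2+\tfrac d2\ell_1\big)' .$$

By sec. 4.2 this holds for all $\phi$. At $\phi=\phi_*$ it contradicts $\ell_1>0$.

**$W$ and $P$ are independent.** Any polynomial identity in $P$, with coefficients depending on $W$, now holds coefficient by coefficient. Put $Y=\tau W''$. Inserting $\partial_iW=-\delta_{i1}W+\dot\ell_iY+\ddot\ell_iP$ into (4.3) gives

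$$\tfrac d2\ell_1+W\dot\ell_2+(\dot\ell_1\ddot\ell_2-\dot\ell_2\ddot\ell_1)P=0 .$$

It follows that $W\neq0$ and that, for some constant $\nu$,

$$W\dot\ell_2=-\tfrac d2\ell_1,\qquad W\dot\ell_1=-\nu\ell_1 . \tag{4.9}$$

In (4.4), $H=0$ would force $m_2=Z=0$. So $H\ne0$, and

$$Y=a(W)+e(W)P,\qquad a=\frac{m_1}{\beta_1H^2}=\frac{m_2}{\beta_2H^2}\ne0 . \tag{4.10}$$

By (4.9), the derivative $\frac{2\nu}d\partial_2-\partial_1$ multiplies $W$ by $1$ and $\tau$ by $\nu+1$. It therefore multiplies $Y$ by $\nu+2$ and $P$ by $\nu+3$. Applying it to (4.10) gives $a\propto|W|^{\nu+2}$ and $e=e_0/W$, with $e_0$ constant.

Define the constants $\kappa=-W^2/(\ell_1a)$ and $\sigma=e_0-\nu-1$, and the variable $X=P/(aW)$. Then

$$F\equiv\partial_2W=\frac d{2\kappa}\,W(1+\sigma X),\qquad\mathcal TF=\frac d{2\kappa}\big[1+2\sigma+\sigma(2\sigma+\nu)X\big], \tag{4.11}$$

where $\mathcal T=\partial_W+2Y\partial_P$ on functions of $(W,P)$.

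Now apply $\partial_2$ to (4.10), using

$$\partial_2P=\tfrac d2P+2P\,\mathcal TF,\qquad\partial_2Y=\tfrac d2Y+Y\,\mathcal TF+P\,\mathcal T^2F .$$

The result is $\frac d2a+(a-eP)\mathcal TF+P\,\mathcal T^2F=(\dot a+\dot eP)F$. Dividing by $ad/2\kappa$,

$$\kappa+(1-e_0X)\big[1+2\sigma+\sigma(2\sigma+\nu)X\big]+2\sigma(2\sigma+\nu)X=(\nu+2-e_0X)(1+\sigma X)+O(X^2).$$

The orders $X^0$ and $X^1$ give

$$\kappa-\nu=1-2\sigma,\qquad\sigma(\sigma-1)=0. \tag{4.12}$$

In particular $\kappa-\nu=\pm1$.

Finally we use positivity. Let $h=-Z(\beta_1+\beta_2)/\ell_1>0$. The two expressions for $a$ in (4.10) give $HW\beta_2=-h\ell_1$. Hence

$$\kappa=h\,(1+\beta_1/\beta_2)>h,\qquad HW\beta_1=-(\kappa-h)\ell_1 .$$

Since $\dot\ell_i=\alpha_i+H\beta_i$, equations (4.9) become

$$W\alpha_2=\big(h-\tfrac d2\big)\ell_1,\qquad W\alpha_1=(\kappa-\nu-h)\,\ell_1 .$$

If $W<0$, both left hand sides are positive. Then $\kappa-\nu>h>d/2\ge1$, contradicting (4.12).

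If $W>0$, then $0<WG<1$, so $-\ell_1<W\alpha_1<0$. This forces $\kappa-\nu=1$ and $h>1$. Hence $\sigma=0$ and $\nu>0$. By (4.2), (4.9) and (4.11),

$$\tau\ell_2''=\frac d{2\kappa}W,\qquad W\ell_1'+\nu\ell_1W'=0 .$$

Both relations extend to all $\phi$. The second makes $\ell_1W^\nu$ constant, so $W$ never reaches zero. Since $\tau<0$, the first then makes $\ell_2$ positive and strictly concave on the whole line, which is impossible.

This exhausts the cases and proves (B).

## 5 Solutions at higher orders

### 5.1 The infrared limit

The msWI is imposed in order to recover background independence as $k\to0$. The cutoff disappears in this limit when $d_R>0$ and $d_f<2$, since then $b\to0$ and $s\to0$. For a term $g_A(\phi)$ multiplying $2j\ge2$ derivatives in $\Gamma$, we call $s^jg_A$ the scaled coupling.

**(C)** *Let $N\ge1$, $\eta\neq0$, $d_R>0$ and $d_f<2$, and let $r$ be rapidly decreasing. Consider a smooth simultaneous solution as $k\to0$ at fixed $(\phi,\chi)$. Suppose that $\Gamma_2+\rho\ge c>0$ uniformly, that $w$ and each of its $\phi$-derivatives stay bounded, and that the scaled couplings and each of their $\phi$-derivatives tend to zero. Then $v'''\to0$.*

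In particular, if $\Gamma$ converges smoothly on an interval of $\phi$, with a uniform gap, then the limiting potential is quadratic there.

To prove (C), measure momenta in units of $\sqrt s$. Then

$$\Omega=s^db^2\,\hat\Omega(b,\mathcal J),$$

where $\mathcal J$ is a finite list consisting of $w$, the scaled couplings and their $\phi$-derivatives. On a solution $\hat\Omega$ vanishes identically, so its total $b$-derivative at fixed $s$ also vanishes.

The flow in $b$ gives $\partial\mathcal J/\partial b=O(s^{d/2})$. The gap and the decay of $r$ bound all the integrals involved, including $\partial\hat\Omega/\partial\mathcal J$. Hence the explicit derivative $\partial_b\hat\Omega$ tends to zero.

Pass to any subsequence on which $w\to w_0\geq c$ and $w'\to w_1$. Then $G\to1/w_0$ and $\Gamma_3\to w_1$. In (3.4), the terms in which $\partial_b$ acts on $G(p)^2G(q)^2$ become symmetric and cancel. Dominated convergence gives

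$$\partial_b\hat\Omega\to-\frac{w_1^2}{w_0^6}\,c_N,\qquad c_N=\int_{p,q}\big[r_1(x)r_2(y)-r_2(x)r_1(y)\big]\,\Pi_p\,r(\tilde y). \tag{5.1}$$

It remains to show that $c_N\ne0$.

Let $\hat r_i(u)=\int_qr_i\cos(q\cdot u)$, and let $T$ take the Taylor polynomial of degree $2N$ at $u=0$. Then

$$c_N=\int d^du\;\hat r\,\big[(T\hat r_1)\,\hat r_2-(T\hat r_2)\,\hat r_1\big],\qquad\hat r_2=\tfrac12(d+u\cdot\nabla)\hat r .$$

Without $T$ the integrand vanishes, so we may replace $T$ by $T-1$. One integration by parts then gives

$$c_N=\tfrac14\int d^du\;\hat r^2\,(d+3\,u\cdot\nabla)(\hat r-T\hat r). \tag{5.2}$$

Now $\hat r-T\hat r=\int_qr\,C_N(q\cdot u)$, where $C_N(\theta)$ is $\cos\theta$ minus its Taylor polynomial of degree $2N$. By the alternating Taylor bounds for cosine and sine, both $C_N$ and $\theta\,dC_N/d\theta$ have the sign $(-1)^{N+1}$ for all $\theta\ne0$. Since $r\ge0$,

$$(-1)^{N+1}c_N>0 \tag{5.3}$$

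at every order and for every rapidly decreasing profile. Thus $w_1=0$ on every such subsequence, which proves (C).

### 5.2 An interacting solution at order $\partial^6$

Take $N=3$ and $d\ge3$. Let $e_n$ be the $n$th elementary symmetric polynomial in the eigenvalues of $\partial_\mu\partial_\nu\phi$. Add to (4.1) the quartic Galileon

$$\lambda\int\phi\,e_3,$$

with $\lambda$ constant. It has six derivatives. Its Hessian is $4\lambda E^{\mu\nu}\partial_\mu\partial_\nu$, where $E^{\mu\nu}=\partial e_3/\partial(\partial_\mu\partial_\nu\phi)$ carries four derivatives.

In (2.2), one insertion of this Hessian gives a multiple of $\int E^\mu{}_\mu=(d-2)\int e_2$. This vanishes because $e_2$ is a total derivative. Two or more insertions carry at least eight derivatives and are removed by $\Pi$.

Both right hand sides therefore keep their Gaussian values, and this interacting action solves the flow equation and the msWI for every $\eta$ and every admissible profile. The mechanism is the known non-renormalization of Galileons [16], studied for functional flows in ref. [17].

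## 6 Summary, discussion and conclusions

The results are collected in the following table.

| Order | $\eta=0$, or power-law $r$ | $\eta\neq0$ and $r$ not a power law |
|---|---|---|
| every $\partial^{2N}$, $N\geq1$ | compatible; a single background independent flow | incompatible |
| $\partial^2$ | as above | global solutions are exactly the Gaussian ones† |
| every $\partial^{2N}$, $N\geq1$ | as above | gapped infrared limits have a quadratic potential† |
| $\partial^6$, $d\ge3$ | as above | an interacting Galileon solution exists |

† Under the hypotheses of (B) and (C) respectively.

The compatibility criterion of ref. [7] is thus a property of the whole derivative expansion, and raising the order never restores compatibility. The claim that incompatibility leaves no solutions has to be amended. At $O(\partial^2)$ the correct statement is that it leaves no interacting global ones. This covers all RG trajectories and not just fixed points, and it holds for any parametrisation $f$.

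Some questions remain open. Section 4.4 uses the whole field axis. For solutions on a proper subinterval we have shown only that, wherever they interact, $(W,Z)$ is locally confined to a curve. Beyond $O(\partial^2)$ we have constrained the solutions without classifying them. Finally, we have neglected derivatives of the background and kept only the conformal factor. In full gravity the gauge fixing also enters the Ward identity, and our results do not address those contributions.

## References

1. M. Reuter, Phys. Rev. D57 (1998) 971, hep-th/9605030.
2. C. Wetterich, Phys. Lett. B301 (1993) 90; T. R. Morris, Int. J. Mod. Phys. A9 (1994) 2411, hep-ph/9308265.
3. D. F. Litim and J. M. Pawlowski, Phys. Lett. B546 (2002) 279, hep-th/0208216.
4. I. H. Bridle, J. A. Dietz and T. R. Morris, JHEP 03 (2014) 093, arXiv:1312.2846.
5. M. Safari, *Splitting Ward identity*, arXiv:1508.06244.
6. J. A. Dietz and T. R. Morris, *Background independent exact renormalization group for conformally reduced gravity*, JHEP 04 (2015) 118, arXiv:1502.07396.
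7. P. Labus, T. R. Morris and Z. H. Slade, *Background independence in a background dependent renormalization group*, arXiv:1603.04772.
8. T. R. Morris, *Large curvature and background scale independence in single-metric approximations to asymptotic safety*, arXiv:1610.03081.
9. R. Percacci and G. P. Vacca, *The background scale Ward identity in quantum gravity*, arXiv:1611.07005.
10. N. Ohta, *Background scale independence in quantum gravity*, arXiv:1701.01506.
11. J. M. Pawlowski, M. M. Scherer, R. Schmidt and S. J. Wetzel, *Physics and the choice of regulators in functional renormalisation group flows*, arXiv:1512.03598.
12. D. F. Litim, Phys. Lett. B486 (2000) 92, hep-th/0005245; Int. J. Mod. Phys. A16 (2001) 2081, hep-th/0104221.
13. S. B. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh A115 (1990) 91.
14. J. Escher, J. Prüss and G. Simonett, *A new approach to the regularity of solutions for parabolic equations*, in *Evolution Equations*, Dekker (2003).
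15. O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS (1968).
16. M. A. Luty, M. Porrati and R. Rattazzi, JHEP 09 (2003) 029, hep-th/0303116; G. Goon, K. Hinterbichler, A. Joyce and M. Trodden, *Aspects of Galileon non-renormalization*, arXiv:1606.02295.
17. C. F. Steinwachs, *Non-perturbative quantum Galileon in the exact renormalization group*, arXiv:2101.07271.
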